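\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\e}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\te}{\widetilde{\mathcal{E}}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
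\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Form}{\operatorname{Form}}
\newcommand{\oc}[2]{[\begin{subarray}{c} #2 \\ #1 \end{subarray}]}

\begin{document}

\title[All natural operations on the Hochschild complex]{All natural operations on the Hochschild complex of structured algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl and Westerland showed that every extension of the Hochschild core category of a prop with $\Ai$--multiplication acts naturally on the Hochschild complex of its algebras. We prove a converse, for every such prop and over every commutative ring. For algebras over a resolution of the prop in positive arities, the natural operations with at least one input and one output are, up to quasi-isomorphism, exactly those given by the universal extension. As applications, we identify these operations with the chains on moduli space for open field theories, and with Sullivan diagrams for Frobenius algebras. Examples show that neither the resolution nor the restriction to positive arities can be omitted. The proof describes all natural operations as locally finite sums of graphs.
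\end{abstract}

\maketitle

The Hochschild complex $C(A,A)$ acquires more operations as the algebra $A$ is given more structure. A unit gives Connes' operator $B$. A symmetric Frobenius structure gives an action of Sullivan diagrams \cite{TZ}, and an $\Ai$--Frobenius structure gives an action of the chains on moduli space \cite{Cos,KS}. Wahl and Westerland obtain all of these from one theorem \cite[Thm 5.11]{WW}. They describe a type of algebra by a prop $\e$ under $\Ai$, attach to it a \emph{Hochschild core category} $C\e$, and show that any \emph{extension} of $C\e$ acts naturally on the Hochschild complex of $\e$--algebras.

Does this method find every operation? Wahl \cite{Wah} constructed a universal extension, the category of \emph{formal operations}, and computed it in the two Frobenius examples; Klamt \cite{Kla} computed it for commutative algebras. Formal operations are by definition natural on all dg-functors from $\e$ to chain complexes, and most such functors are not algebras. Wahl compares them with the operations that are natural on algebras. She shows that the comparison map is injective for props coming from operads, and notes, following Fresse, that it is bijective for operads and algebras in vector spaces of characteristic $0$. She reduces the general case to the identification of a certain completion of $\e$. The obstacle is that a general prop has no free algebras on which to test an operation. Later work has moved to $\infty$--categories. Barkan, Steinebrunner and Zhang \cite{BSZ} and Bianchi and Zhang \cite{BZ} treat surface and graph cobordisms, and Ramzi \cite{Ram} computes the endomorphisms of topological Hochschild homology as a functor of stable $\infty$--categories.

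In this paper we show that the method does find every operation, for an arbitrary prop, provided the prop is first resolved. The ground ring is arbitrary and stays fixed, the algebras are ordinary chain complexes with operations, and nothing is asked of an operation beyond linearity and naturality.

We first describe some consequences. For the open cobordism category $\OO$, the natural operations on the Hochschild complex of homotopy $\OO$--algebras have the integral homology of the moduli spaces of open-closed cobordisms. For homotopy symmetric Frobenius algebras they have the homology of Sullivan diagrams (Corollary~\ref{moduli}). Wahl proved these statements for formal operations; here they hold for operations on actual algebras. The theorem applies equally to bialgebras, Hopf algebras, or any other structure with operations having several outputs.

\medskip

We now make the statement precise. For $X=\oc{m}{n}$, write $C^X(A)=C(A,A)^{\ot n}\ot A^{\ot m}$, and write $0$ for $\oc{0}{0}$. Let $\Nat_\e(X,Y)$ be the complex of linear maps $C^X(A)\to C^Y(A)$ natural in the $\e$--algebra $A$. Let $\Form_\e(X,Y)$ be the complex of formal operations.\footnote{In \cite{Wah} these complexes are denoted $\Nat^\ot_\e$ and $\Nat_\e$ respectively.} The action constructed in \cite{WW} of an extension $\te$ factors as
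$$\te\longrightarrow\Form_\e\stackrel{\rho}{\longrightarrow}\Nat_\e.$$

A \emph{resolution} of $\e$ is a map $\Q\to\e$ under $\Ai$ with two properties. First, $\Q$ is built by freely attaching generators, each with at least one input and one output. Second, $\Q(m,n)\to\e(m,n)$ is a surjective quasi-isomorphism for $m,n\ge1$. Resolutions always exist. We call $\Q$--algebras \emph{homotopy $\e$--algebras}; they include the $\e$--algebras. An operation $f$ of $\e$ without inputs or without outputs, such as a unit or a trace, is retained in the form $f\ot\id$ (see Lemma~\ref{spectator}).

\begin{THM}[Theorem~\ref{main}]
Let $\e$ be any prop with $\Ai$--multiplication over any commutative ring, and let $\Q\to\e$ be a resolution. For all $X,Y\neq0$, the maps
$$\Form_\e(X,Y)\longleftarrow\Form_\Q(X,Y)\stackrel{\rho}{\longrightarrow}\Nat_\Q(X,Y)$$
are quasi-isomorphisms, compatible with composition, tensor products and symmetries. In particular, in this range:
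\begin{enumerate}
\item every extension of $C\e$ lifts to a quasi-isomorphic extension of $C\Q$, which acts on the Hochschild complex of all homotopy $\e$--algebras;
\item every natural chain map $C^X\to C^Y$ on homotopy $\e$--algebras is naturally homotopic to the action of a cycle of the universal extension, and this cycle is unique up to boundaries.
\end{enumerate}
\end{THM}

\noindent\textbf{Scope of the theorem.} One would like the same statement for $\e$--algebras themselves, or at least for a resolution of $\e$ in all arities. Both statements are false, already for $\OO$ (Proposition~\ref{failO}). The theorem also fails in general if one keeps just the operations without outputs, or just those without inputs (Proposition~\ref{failhalf}). As in \cite{WW,Wah}, naturality is meant strictly and at the chain level. We do not claim that every formal class acts non-trivially on the homology of some algebra, and this too is false in general (Proposition~\ref{failH}). Our proof tests operations on contractible algebras, but the result remains true on the algebras of any one given homotopy type (Proposition~\ref{onetype}).

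\medskip

The proof has two parts. We first determine all natural operations exactly (Theorem~\ref{classification}). They are the locally finite sums of graphs in the generators of $\Q$, with degree projections and differentials inserted on certain edges. In place of free algebras we use a family of algebras built from \emph{circuits}, which are like graphs except that an edge may be used any number of times. A polarization argument, valid over any ring, shows that a natural operation uses each edge exactly once. We then remove the insertions. For a fixed graph they form the cellular cochain complex of a Euclidean space, and we contract these complexes in a way that respects local finiteness.

The idea of building a linear model from a diagram is due to Hasegawa, Hofmann and Plotkin \cite{HHP} and Selinger \cite{Sel}, who use it to distinguish diagrams. The degree projections and the differential are dual to Pareigis' Hopf algebra \cite{Par}. The final contraction is a standard perturbation argument.

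The paper is organized as follows. Section~\ref{conv} fixes notation. Section~\ref{graphs} treats resolutions and marked graphs, and Section~\ref{algebras} constructs the algebras associated to circuits. Section~\ref{operations} classifies the natural operations, and Section~\ref{action} proves the main theorem. Section~\ref{examples} contains the applications and the counterexamples.

\section{Conventions and terminology}\label{conv}

We work with unbounded chain complexes over a commutative ring $\kk$, with the Koszul sign rule. Maps act on the left, and $\del f=df-(-1)^{|f|}fd$. We also write $\del$ for the differential of a prop $\e$, and $\e(m,n)$ for its morphisms from $m$ to $n$. An \emph{$\e$--algebra} is a complex $A$ with a map of props from $\e$ to the endomorphism prop of $A$. This is a split symmetric monoidal functor in the language of \cite{WW}. A \emph{morphism} of algebras is a chain map commuting with all the operations. A \emph{natural operation} of degree $s$ between two functors from algebras to complexes is a family of $\kk$--linear maps of degree $s$ commuting with all morphisms. Natural operations form a complex under $\del$.

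A \emph{prop with $\Ai$--multiplication} is a prop with a map $i\colon\Ai\to\e$ from the prop of non-unital $\Ai$--algebras. We use the unreduced Hochschild complex, and need only the following description of it \cite[Sec 5]{WW}. For $X=\oc{m}{n}$,
\begin{equation}\label{CX}
C^X(A)=\bigoplus_{\beta}A^{\ot r_\beta}\ot L_\beta .
\end{equation}
Here $\beta=(j_1,\dots,j_n)$ with all $j_i\ge1$, the number of factors is $r_\beta=m+\sum j_i$, and $L_\beta$ is free on one generator $l_\beta$ of degree $\sum(j_i-1)$. The differential on the summand $\beta$ is that of $A^{\ot r_\beta}$, plus finitely many maps to summands $\beta'$ with $r_{\beta'}<r_\beta$. Each of these maps is given by an element of $\Ai(r_\beta,r_{\beta'})$. If $X\ne0$, then every $r_\beta$ is positive.

\section{Graphs and resolutions}\label{graphs}

In this section we define the resolutions used in the paper. We then introduce marked graphs, which are the basic natural operations on algebras over such a resolution.

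\subsection{Cell props}

\begin{Def}
A \emph{cell prop} is a prop $\Q$ which, as a graded prop, is free on a well-ordered set $G$ of homogeneous generators $g\colon m_g\to n_g$, such that $m_g,n_g\ge1$ and $\del g$ lies in the subprop generated by the generators smaller than $g$.
\end{Def}

For example, $\Ai$ is a cell prop on its multiplications $m_2,m_3,\dots$.

By a \emph{graph} we mean a finite directed graph without directed cycles, with ordered inputs and outputs. Each vertex is labeled by a generator $g$ and has $m_g$ ordered incoming and $n_g$ ordered outgoing edges. The inputs and outputs count as edges. The free prop is spanned by graphs \cite[App A]{Fre}. Every vertex can be reached from an input, so graphs have no automorphisms. Hence $\Q(m,n)$ is free on the isomorphism classes of graphs with $m$ inputs and $n$ outputs. A graph determines its basis element up to a sign, which we fix once and for all.

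The \emph{height} of an input is $0$. The outgoing edges of a vertex have height one more than the largest height of its incoming edges. The \emph{past} of an edge is the set of vertices from which a directed path leads to it.

A \emph{weight} is a finitely supported function $G\to\N$, written as a formal sum of generators. We compare two weights at the largest generator where they differ. This is a well-ordering compatible with addition, and any sum of generators smaller than $g$ is smaller than $g$. The weight of a finite set of vertices is the sum of their labels. We write $w(\Gamma)$ for the weight of a graph, and $w(e)$ for the weight of the past of an edge. Replacing a vertex labeled $g$ by a graph occurring in $\del g$ lowers the weight.

\subsection{Resolutions}

A \emph{resolution} of $(\e,i)$ is a factorization $\Ai\to\Q\stackrel{p}{\to}\e$ of $i$ such that $\Q$ is a cell prop and $p\colon\Q(m,n)\to\e(m,n)$ is a surjective quasi-isomorphism for all $m,n\ge1$.

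\begin{lem}
Every prop with $\Ai$--multiplication has a resolution.
\end{lem}

\begin{proof}
Put $\Q_0=\Ai$. Given $p\colon\Q_s\to\e$, consider all $m,n\ge1$ and all homogeneous pairs $(z,x)$ with $z\in\Q_s(m,n)$ a cycle, $x\in\e(m,n)$ and $\del x=p(z)$. Form $\Q_{s+1}$ by adjoining for each pair a generator $g$ with $\del g=z$ and $p(g)=x$, ordered after the old generators. In the union of the $\Q_s$, every such pair has a solution $g$. Thus $p$ is surjective on cycles and injective on homology. Applying this to a cycle $z$ lifting $\del x$ shows that $p$ is surjective.
\end{proof}

Let $\e^\circ$ be the prop with $\e^\circ(m,n)=\e(m,n)$ for $m,n\ge1$, with $\e^\circ(0,0)=\kk$, and with no other morphisms. A resolution of $\e$ is the same as a resolution of $\e^\circ$. The next lemma explains why little is lost in passing to $\e^\circ$.

\begin{lem}\label{spectator}
Let $\kk$ be a field. Every $\e^\circ$--algebra structure on a non-zero complex $A$ extends uniquely to an $\e$--algebra structure. In particular, the homology of a homotopy $\e$--algebra is either zero or an $H_*(\e)$--algebra.
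\end{lem}

\begin{proof}
For $f\in\e(m,n)$, let $F$ be the action of $f\ot1\in\e^\circ(m+1,n+1)$. The map $F\ot\id_A$ is the action of $f\ot1\ot1$, so it commutes with the interchange of the last two factors. In this identity, insert a homogeneous $b\ne0$ as the last input, and apply to the last output a functional taking $b$ to $1$. This gives $F=f_A\ot\id_A$ for some map $f_A$. Tensoring maps with $\id_A$ is injective, so $f_A$ is unique and $f\mapsto f_A$ is a map of props. The last statement follows from $H_*(\Q)=H_*(\e)^\circ$.
\end{proof}

\subsection{Marked graphs}

From now on $\Q$ is a cell prop with a map from $\Ai$, and \emph{algebra} means $\Q$--algebra. We fix $m\ge1$, and all graphs have $m$ inputs.

Let $\pi_j$ be the projection of a complex onto its part of degree $j$. We call the natural maps $\pi_j$ and $d\pi_j$ \emph{marks}. As $\pi_jd=d\pi_{j+1}$, a composite of marks, or of a mark and $d$, is a mark or zero. A \emph{marked graph} is a graph with marks on some of its edges. Inserting the marks in the composite described by the graph gives a natural operation $A^{\ot m}\to A^{\ot n}$.

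The first outgoing edge of each vertex is called \emph{principal}. All other edges, including the inputs, are called \emph{secondary}. A marked graph is \emph{normal} if its marked edges are exactly the secondary ones.

A \emph{sample} is a finite family of pairs $(A,a)$, with $A$ an algebra and $a\in A^{\ot m}$.

\begin{lem}\label{finite}
Only finitely many marked graphs of a given weight are non-zero on a given sample.
\end{lem}

\begin{proof}
There are finitely many graphs of the given weight. Evaluate one of them step by step, applying one vertex or one mark at a time. An element of $A^{\ot r}$ has non-zero components in only finitely many multidegrees. So at each step only finitely many marks give a non-zero result.
\end{proof}

\begin{lem}\label{normal}
On any sample, a marked graph of weight $w$ agrees with a finite linear combination of normal graphs of weight at most $w$.
\end{lem}

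\begin{proof}
We use induction on $w$. Insert $\id=\sum_j\pi_j$ on each unmarked edge. By Lemma~\ref{finite} only finitely many terms matter, so we may assume that all edges are marked. We now use a second induction, on the sum of the heights of the principal edges whose mark contains $d$.

If there is no such edge, the marks on the secondary edges force the degree on each principal edge. The operation is then zero, or equal to the normal graph obtained by erasing the principal marks.

Otherwise let $e$ be a principal edge with mark $d\pi_j=\pi_{j-1}d$, leaving a vertex labeled $g$. Write $d_i$ for $d$ applied in the $i$th factor, and substitute the identity
$$d_1g=\del g+(-1)^{|g|}\sum_{i\ge1}g\,d_i-\sum_{i\ge2}d_ig .$$
The term $\del g$ gives marked graphs of smaller weight. Each other term moves the $d$ from $e$ to an edge of smaller height or to a secondary edge. It is therefore zero or covered by the second induction.
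\end{proof}

For $r\ge0$ put
$$K_r=\{\pi_j\mid -r\le j\le r\}\cup\{d\pi_j\mid -r<j\le r\}.$$

\begin{Def}
A \emph{bound} is a function $N$ from weights to $\N$. A normal graph is \emph{$N$--bounded} if the mark on each secondary edge $e$ lies in $K_{N(w(e))}$.
\end{Def}

Bounds form a directed set under the pointwise order, and every normal graph is $N$--bounded for some $N$.

For an edge $e$ of a normal graph $\gamma$, let $\gamma_{\le e}$ be the normal graph formed by the inputs, the vertices in the past of $e$, and their outgoing edges. It has weight $w(e)$, and the operation $\gamma$ factors through it.

\begin{lem}\label{bound}
For every sample there is a bound $N$ such that all normal graphs which are not $N$--bounded vanish on the sample.
\end{lem}

\begin{proof}
By Lemma~\ref{finite}, we can choose $N(w)$ so that $K_{N(w)}$ contains all the marks of all the graphs of weight $w$ which are non-zero on the sample. Now apply this to the graphs $\gamma_{\le e}$.
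\end{proof}

\section{Algebras built from circuits}\label{algebras}

We construct here the algebras that take the place of free algebras. They are contractible as complexes, which allows us to prescribe half of the values of each generator arbitrarily.

Let $B$ be a graded set, whose elements we call \emph{edges}. Let $F$ be the complex with basis $B\sqcup dB$. We call $b$ and $db$ the two \emph{letters} on the edge $b$, and a tensor product of letters a \emph{word}. A word is \emph{reduced} if its first letter lies in $B$. We have $d(b\ot t)=db\ot t\pm b\ot dt$. So for $r\ge1$, the reduced words $y$ of length $r$ and their boundaries $dy$ form a basis of $F^{\ot r}$. Moreover, each word is a combination of elements $y$ and $dy$, with $y$ reduced and on the same sequence of edges.

\begin{lem}\label{discs}
Suppose given, for each generator $g$ and each reduced word $y$ of length $m_g$, an element $g(y)\in F^{\ot n_g}$ of degree $|g|+|y|$. There is a unique algebra structure on $F$ with these values. A chain map $f$ from $F$ to an algebra is a morphism if and only if $f^{\ot n_g}g(y)=gf^{\ot m_g}(y)$ for all such $g$ and $y$.
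\end{lem}

\begin{proof}
We use induction on $g$. The action $(\del g)_F$ of $\del g$ is already defined, and it is a cycle in $\Hom(F^{\ot m_g},F^{\ot n_g})$. We are forced to set
\begin{equation}\label{gdy}
g(dy)=(-1)^{|g|}\big(d(g(y))-(\del g)_F(y)\big).
\end{equation}
Then $\del(g_F)-(\del g)_F$ is a cycle vanishing on every $y$, hence on every $dy$, so it is zero. Likewise $f^{\ot n_g}g-gf^{\ot m_g}$ is a cycle by induction, so it is zero if it vanishes on every $y$.
\end{proof}

\begin{Def}
A \emph{circuit} $P$ consists of a graded set of edges and a set of \emph{vertices}. Each vertex $v$ has a label $g\in G$, a reduced \emph{input word} $y_v$ of length $m_g$, and an \emph{output word} $o_v$ of length $n_g$ and degree $|g|+|y_v|$. Only finitely many vertices may have a given label and input word. The algebra $F(P)$ is defined by Lemma~\ref{discs} and
$$g(y)=\sum_{v\text{ labeled }g,\ y_v=y}o_v .$$
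\end{Def}

A circuit is \emph{plain} if all the letters of its output words lie in $B$. It is \emph{rooted} if it satisfies the following two conditions.
\begin{itemize}
\item Each edge occurs at most once in all the output words together. The vertex where it occurs is its \emph{source}, and edges without a source are \emph{roots}.
\item There is a \emph{height} function from edges to $\N$ which is $0$ on roots, and such that the edges of $o_v$ have height one more than the largest height in $y_v$.
\end{itemize}
There is no restriction on how often an edge occurs in input words.

The \emph{past} of a word in a rooted circuit is the smallest set of vertices which contains the sources of its edges and which contains, along with $v$, the sources of the edges of $y_v$. It is finite, and its weight is called the \emph{weight} of the word.

Suppose that a set of vertices contains the past of each of its input words. These vertices, their output edges and all the roots form a \emph{subcircuit} $P_0$. The map
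\begin{equation}\label{restrict}
F(P)\longrightarrow F(P_0)
\end{equation}
sending the remaining edges to zero is a morphism by Lemma~\ref{discs}. Indeed, the output word of a discarded vertex is non-empty and is sent to zero, and every vertex whose input word is sent to zero is discarded.

An \emph{$m$--circuit} is a plain rooted circuit with exactly $m$ roots, ordered as $x_1,\dots,x_m$. We write $x=x_1\ot\dots\ot x_m$.

\begin{lem}[Unfolding]\label{unfold}
For homogeneous elements $a_1,\dots,a_m$ of an algebra $A$, there are an $m$--circuit $P$ and a morphism $f\colon F(P)\to A$ with $f(x_i)=a_i$.

Suppose that $A=F(P')$ for a plain circuit $P'$, and that the $a_i$ are edges. Then $f$ can be chosen to come from a map of edges and vertices which, for all $g$ and all reduced $y$, matches the vertices with label $g$ and input $y$ bijectively with those with label $g$ and input $f(y)$.
\end{lem}

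\begin{proof}
Suppose the edges of height at most $h$ and their images are constructed. For each $g$, and each reduced word $y$ of length $m_g$ with largest height $h$, write $g(f(y))$ as a finite sum of tensor products of homogeneous elements. For each summand add a vertex with label $g$, input $y$, and new output edges mapping to the factors of the summand. The resulting map is a morphism by Lemma~\ref{discs}. For the second statement, use the sum that defines $g(f(y))$ in $F(P')$.
\end{proof}

\section{Natural operations as sums of graphs}\label{operations}

Fix $Y\ne0$, and let $\M$ be the complex of natural operations $A^{\ot m}\to C^Y(A)$. A marked graph $\gamma$ with $r_\beta$ outputs gives an element $\gamma\ot l_\beta$ of $\M$, with values in the summand $\beta$ of \eqref{CX}. In \ref{local} we show that these elements span $\M$ on every sample. In \ref{test} we construct algebras on which the normal ones are independent. Together these facts determine $\M$.

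\subsection{Each edge is used once}\label{local}

Fix a homogeneous $\theta\in\M$. For a circuit $P$, the complex $C^Y(F(P))$ has a basis consisting of words tensored with generators $l_\beta$.

A \emph{term} $\tau=(P,t)$ is an $m$--circuit $P$ with a basis element $t$ whose past contains every vertex of $P$. Let $c(\tau)\in\kk$ be the coefficient of $t$ in $\theta(x)$. It depends only on the isomorphism class of $\tau$. In any $m$--circuit, a basis element $t$ and the subcircuit given by its past form a term, the \emph{term of $t$}. By naturality for \eqref{restrict}, the coefficient of $t$ in $\theta(x)$ is the value of $c$ on the term of $t$.

A \emph{use} of an edge $e$ in $\tau$ is an occurrence of $e$ or $de$ in $t$ or in an input word. We call $\tau$ \emph{linear} if every edge has exactly one use.

\begin{lem}\label{linear}
If $\tau$ is not linear, then $c(\tau)=0$.
\end{lem}

\begin{proof}
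Let $e$ be an edge of $\tau=(P,t)$ with $u\ne1$ uses. We argue by induction on the height $h$ of $e$, for all terms at once.

Define a plain circuit $P'$ as follows. Replace $e$ by edges $e^1,\dots,e^u$ of the same degree, and turn the $i$th use of $e$ into a use of $e^i$. This changes $t$ into a basis element $t'$. If $e$ has a source $v$, replace $v$ by vertices $v^1,\dots,v^u$ with the same label and input word. The output word of $v^i$ is $o_v$ with $e$ replaced by $e^i$. The circuit $P'$ need not be rooted. Its edges and vertices lie over those of $P$ in the evident way.

Let $s\colon F(P)\to F(P')$ be the chain map which sends $e$ to $e^1+\dots+e^u$ and fixes the other edges. It sends each word to the sum of all the words over it. For each vertex $v_0$ of $P$, the output words of the vertices over $v_0$ add up to $s(o_{v_0})$. So $s$ is a morphism by Lemma~\ref{discs}, and the coefficient of $t'$ in $s\theta(x)=\theta(sx)$ is $c(\tau)$.

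As $\theta$ is additive, it suffices to show that $t'$ has coefficient zero in $\theta(x')$ for each word $x'$ over $x$. Let $f\colon P''\to P'$ be the unfolding of $x'$ given by the second part of Lemma~\ref{unfold}. The coefficient in question is a sum of values $c(\tau'')$, where $\tau''$ is the term of a basis element $t''$ with $f(t'')=t'$. Suppose there is such a $t''$.

The composite $P''\to P'\to P$ takes $i$th root to $i$th root, and takes the source of an edge to the source of its image. It therefore preserves heights. As all vertices of $P$ are in the past of $t$, each of them has a vertex of $\tau''$ over it. A use of $e$ lies in $t$, or at a vertex which has only one vertex of $P'$ over it. Hence each $e^i$ is the image of an edge of $\tau''$.

Suppose that $e$ is a root. If $u=0$, there is no word $x'$. If $u\ge2$, we have a contradiction, because only one edge of $P''$ lies over $e$.

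Suppose that $e$ has a source $v$. If $u=0$, no vertex of $P'$ lies over $v$, which is again a contradiction. If $u\ge2$, then $\tau''$ contains vertices over both $v^1$ and $v^2$. Now each edge of $P$ of height less than $h$ has at most one edge of $P''$ over it. This follows by induction on the height from the bijections in Lemma~\ref{unfold}, as the source of such an edge has only one vertex of $P'$ over it. So the two vertices have the same input word. The first edge of this word has height less than $h$ and at least two uses in $\tau''$. By induction, $c(\tau'')=0$.
\end{proof}

\begin{prop}\label{dense}
On any sample, $\theta$ agrees with a finite linear combination of operations $\gamma\ot l_\beta$ with $\gamma$ normal.
\end{prop}

\begin{proof}
The edges and vertices of a linear term $\tau=(P_\tau,t)$ form a graph whose inputs are the roots and whose outputs are the edges of $t$. Mark each edge $e$ by $\pi_{|e|}$ or $d\pi_{|e|}$, according as its use is $e$ or $de$. Together with the generator $l_\beta$ occurring in $t$, this gives an operation $\gamma_\tau\in\M$.

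We evaluate $\gamma_\tau$ on $x$ in an $m$--circuit $P$. Since $P$ is plain, generators are only ever applied to reduced words. The result is therefore $\pm\sum_\phi\phi(t)$, where $\phi$ runs over the maps $P_\tau\to P$ preserving the ordered roots, degrees, labels, and input and output words. The sign depends only on $\tau$, and we absorb it in $\gamma_\tau$.

Each $\phi$ is injective, by induction on the height. Indeed, two vertices with the same image have the same first input edge by induction, so they are equal by linearity. Also $\phi$ is determined by $\phi(t)$, by passing to sources repeatedly. Thus $\gamma_\tau(x)$ is the sum of all basis elements whose term is isomorphic to $\tau$. Lemma~\ref{linear} now gives
$$\theta(x)=\sum_{\tau\text{ linear}}c(\tau)\,\gamma_\tau(x),$$
the sum being over isomorphism classes. The summands involve disjoint sets of basis elements, so only finitely many are non-zero.

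By Lemma~\ref{unfold} and naturality, the same formula holds for every element of $A^{\ot m}$ in every algebra, again with finitely many non-zero summands. On a sample we may therefore truncate the sum and apply Lemma~\ref{normal}.
\end{proof}

\subsection{Test algebras}\label{test}

Let $|j|\le r$. A \emph{probe} of radius $r$ and degree $j$ is a letter $z^j$ of degree $j$ on a new edge $b$, with $z^j=b$ if $j>-r$ and $z^j=db$ if $j=-r$. Probes of radius $r$ have the following two properties.
\begin{itemize}
\item[(P1)] Every mark outside $K_r$ annihilates $z^j$ and $dz^j$.
\item[(P2)] For $\kappa\in K_r$, there is exactly one $j$ with $\kappa z^j\ne0$. This element is a letter, and it determines $\kappa$.
\end{itemize}

Given a bound $N$, we define a rooted circuit $P_N$ by induction on the height. Its roots come in $m$ groups. The $i$th group carries probes $z_i^j$ of radius $N(0)$, one for each $|j|\le N(0)$. For each generator $g$ and each reduced word $y$ of length $m_g$, put $r=N(w+g)$, where $w$ is the weight of $y$. For each tuple $(j_2,\dots,j_{n_g})$ of integers in $[-r,r]$, add a vertex with label $g$, input $y$ and output
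$$b\ot z_2\ot\dots\ot z_{n_g}.$$
Here $z_i$ is a new probe of radius $r$ and degree $j_i$, and $b$ is a new edge of the required degree.

Let $Z_N\subset F(P_N)^{\ot m}$ be the span of the words whose $i$th letter is some $z_i^j$ or $dz_i^j$, for each $i$. It is a subcomplex of finite rank, and we regard its basis as a sample.

\begin{prop}\label{good}
Every bound $N_0$ is dominated by a bound $N$ such that
\begin{itemize}
\item[(a)] all normal graphs which are not $N$--bounded vanish on $Z_N$;
\item[(b)] the operations $\gamma\ot l_\beta$, with $\gamma$ normal and $N$--bounded, are linearly independent on $Z_N$.
\end{itemize}
\end{prop}

We call a bound satisfying (a) and (b) \emph{good}.

\begin{proof}
We first isolate the leading term of a normal graph on $F=F(P_N)$, for any $N$. Let $g^0$ be the map with $g^0(y)=g(y)$ and $g^0(dy)=(-1)^{|g|}d(g(y))$ for $y$ reduced. For a normal graph $\gamma$, let $\gamma^0$ be obtained by replacing each $g$ by $g^0$.

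Say that a word $t$ has \emph{shape} $\Gamma$ if its past and its edges form a copy of the graph $\Gamma$, whose outputs are the edges of $t$ in order and whose $i$th input is a root in the $i$th group. A word has at most one shape, and a word of shape $\Gamma$ has weight $w(\Gamma)$. Let $\gamma$ have underlying graph $\Gamma$, and let $\xi\in Z_N$. We claim that
\begin{equation}\label{leading}
\begin{aligned}
&\gamma^0(\xi)\text{ is a combination of words of shape }\Gamma,\\
&\gamma(\xi)-\gamma^0(\xi)\text{ is a combination of words of weight less than }w(\Gamma).
\end{aligned}
\end{equation}
Marks do not change the edges of a word. The map $g^0$ replaces a sequence of edges by the output edges of a vertex labeled $g$ which has that sequence as its input edges. This gives the first statement. By \eqref{gdy} and induction on $g$, the map $g-g^0$ only adds vertices with labels smaller than $g$ to the past of a word. Expanding $g=g^0+(g-g^0)$ at every vertex of $\Gamma$ gives the second statement.

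\smallskip\noindent\emph{Choice of $N$ and proof of} (a).
We define $N$ by transfinite recursion, with $N(0)=N_0(0)$. For $w>0$, let $P^{<w}\subset P_N$ be the subcircuit of the vertices whose output words have weight less than $w$. It depends only on the values of $N$ below $w$, and $Z_N$ embeds in $F(P^{<w})^{\ot m}$. By Lemma~\ref{finite}, we can choose $N(w)\ge N_0(w)$ so that, in the algebra $F(P^{<w})$, every marked graph of weight $w$ with a mark outside $K_{N(w)}$ vanishes on $Z_N$.

Let $e$ be a secondary edge of $\gamma$, with $w=w(e)$, whose mark is not in $K_{N(w)}$. If $e$ is an input, $\gamma$ vanishes on $Z_N$ by (P1). Otherwise put $\Pi=\gamma_{\le e}$, and let $\xi\in Z_N$. In the evaluation of $\Pi^0(\xi)$, the mark on $e$ is applied to probes of radius $N(w)$ and their boundaries. So $\Pi^0(\xi)=0$ by (P1). By \eqref{leading}, $\Pi(\xi)$ is then a combination of words of weight less than $w$. The projection \eqref{restrict} to $F(P^{<w})$ is injective on such combinations, and it sends $\Pi(\xi)$ to zero by the choice of $N(w)$. Hence $\Pi(\xi)=0$, and so $\gamma(\xi)=0$.

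\smallskip\noindent\emph{Proof of} (b).
Given a linear relation, fix a $\beta$ occurring in it. Choose a graph $\Gamma$ of maximal weight occurring with $\beta$, and extract the words of shape $\Gamma$. By \eqref{leading} we obtain a relation among the $\gamma^0$ with underlying graph $\Gamma$. Put $\xi=\bigotimes_i\sum_jz_i^j\in Z_N$. It suffices to show that the elements $\gamma^0(\xi)$ are linearly independent, as $\gamma$ runs over the $N$--bounded normal markings of $\Gamma$.

We use induction on the number of vertices. Without vertices, the claim follows from (P2). Otherwise choose a vertex $v$ whose outgoing edges are all outputs. Let $g$ be its label and $w$ the weight of these edges, and put $r=N(w)$. Removing $v$ leaves a graph $\Gamma'$. A marking $\gamma$ is a pair $(\kappa,\gamma')$, with $\kappa\in K_r^{\,n_g-1}$ and $\gamma'$ an $N$--bounded normal marking of $\Gamma'$. Up to a sign and a permutation of factors,
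$$\gamma^0(\xi)=\big((\id\ot\kappa)g^0\ot\id\big)(\gamma'^{\,0}(\xi)).$$
Here $\gamma'^{\,0}(\xi)\in E\ot F^{\ot s}$ for some $s$, where $E\subset F^{\ot m_g}$ is spanned by the words of weight $w-g$. As $F$ is a free module, it is enough to show that
$$(\kk K_r)^{\ot(n_g-1)}\ot E\longrightarrow F^{\ot n_g},\qquad\kappa\ot\eta\longmapsto(\id\ot\kappa)g^0(\eta)$$
is injective.

The module $E$ has a basis of elements $y$ and $dy$, with $y$ reduced. By (P2), the image of $\kappa\ot y$ is $\pm b\ot\kappa z$, where $b\ot z$ is the output word of a single vertex with label $g$ and input $y$. The word $b\ot\kappa z$ determines $(\kappa,y)$. The image of $\kappa\ot dy$ is $\pm db\ot\kappa z$ plus a combination of reduced words. These images are linearly independent.
\end{proof}

\subsection{The classification}

\begin{thm}\label{classification}
Every natural operation $A^{\ot m}\to C^Y(A)$ of degree $s$ has a unique expression
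$$\theta=\sum_{\gamma,\beta}a_{\gamma,\beta}\,\gamma\ot l_\beta ,\qquad a_{\gamma,\beta}\in\kk,$$
over the normal graphs $\gamma$ with $r_\beta$ outputs and $|\gamma|+|l_\beta|=s$, such that for each bound $N$ only finitely many non-zero terms have $\gamma$ $N$--bounded. Conversely, every such sum is a natural operation.
\end{thm}

\begin{proof}
By Lemma~\ref{bound}, such a sum is finite on each element, which gives the converse.

Let $\theta$ be a natural operation and $N$ a good bound. By Propositions~\ref{dense} and~\ref{good}, the restriction of $\theta$ to $Z_N$ is uniquely a finite combination of $N$--bounded terms, necessarily of degree $s$. The coefficient of a given term does not depend on $N$. Indeed, for two good bounds $N$ and $N'$, a single finite combination agrees with $\theta$ on both $Z_N$ and $Z_{N'}$. This defines the $a_{\gamma,\beta}$. As good bounds are cofinal, it also gives the finiteness condition and uniqueness.

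Finally, given $a\in A^{\ot m}$, choose a good $N$ such that all normal graphs which are not $N$--bounded vanish on $a$. Take a finite combination agreeing with $\theta$ on both $a$ and $Z_N$. Its $N$--bounded coefficients are the $a_{\gamma,\beta}$, so $\theta(a)=\sum a_{\gamma,\beta}\gamma(a)\ot l_\beta$.
\end{proof}

\section{Action on Hochschild complexes}\label{action}

In this section we recall the formal operations and their relation to extensions. We then compute the homology of the complex described in Theorem~\ref{classification} and deduce the main theorem.

\subsection{Formal operations}\label{formal}

Let $\e$ be a prop with $\Ai$--multiplication. Replacing $A^{\ot r_\beta}$ by $\e(r,r_\beta)$ in \eqref{CX} gives a right $\e$--module
$$\LL^X_\e(r)=\bigoplus_\beta\e(r,r_\beta)\ot L_\beta .$$
This is the complex of morphisms from $\oc{r}{0}$ to $X$ in the Hochschild core category $C\e$. An \emph{extension} of $C\e$ is a monoidal dg-category $\te\supset C\e$ with the same objects, and with the same morphisms out of the objects $\oc{r}{0}$ \cite[Sec 5.2]{WW}.

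The complex of \emph{formal operations} is the complex of maps of right modules
\begin{equation}\label{form}
\Form_\e(X,Y)=\Hom_{\e^{op}}(\LL^X_\e,\LL^Y_\e)\cong\prod_\alpha\Hom\big(L_\alpha,\LL^Y_\e(r_\alpha)\big).
\end{equation}
Here $\alpha$ indexes the summands of $C^X$, and the isomorphism is one of graded modules. This is Wahl's complex \cite[Thm A]{Wah}. Taking tensor products of components makes $\Form_\e$ a symmetric monoidal dg-category, and it is an extension of $C\e$ by the Yoneda lemma.

For any extension $\te$, post-composition on $\te(\oc{r}{0},X)=\LL^X_\e(r)$ defines a monoidal dg-functor $\te\to\Form_\e$, which is bijective on morphisms out of $\oc{r}{0}$. We have $C^X(A)=\LL^X_\e\ot_\e A^{\ot(-)}$, so there is also a symmetric monoidal dg-functor $\rho\colon\Form_\e\to\Nat_\e$. The composite of these two functors is the action of \cite[Thm 5.11]{WW}, as one reads off from the formula in the proof of that theorem.

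\subsection{Removing the marks}

\begin{prop}\label{contract}
For $m\ge1$ and $Y\ne0$, the map $\rho\colon\LL^Y_\Q(m)\to\M$ is injective and is a quasi-isomorphism.
\end{prop}

\begin{proof}
Write $\LL=\LL^Y_\Q(m)$. It has a basis of elements $\Gamma\ot l_\beta$, with $\Gamma$ an unmarked graph.

For a good bound $N$, let $\M_N$ be the image of the restriction map
$$\M\longrightarrow\Hom\big(Z_N,C^Y(F(P_N))\big).$$
This is a chain map, because $Z_N$ is a subcomplex. By Theorem~\ref{classification}, $\M_N$ is free on the $N$--bounded terms $\gamma\ot l_\beta$, and $\M=\lim_N\M_N$ as complexes. The transition maps set terms which are no longer bounded equal to zero.

The marks satisfy $\del\pi_j=d\pi_j-d\pi_{j+1}$ and $\del(d\pi_j)=0$. Setting the marks outside $K_r$ equal to zero makes $\kk K_r$ a complex, the cellular cochain complex of $[-r,r]$. Put $1=\sum_j\pi_j\in\kk K_r$. Define $\varepsilon\colon\kk K_r\to\kk$ by taking the coefficient of $\pi_0$, and set
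$$h(\pi_j)=0,\qquad h(d\pi_j)=\begin{cases}\phantom{-}\sum_{i\ge j}\pi_i&j>0,\\ -\sum_{i<j}\pi_i&j\le0.\end{cases}$$
Then $\del h+h\del=\id-1\varepsilon$ and $h(1)=0$. Both $h$ and $\varepsilon$ commute with the restrictions $\kk K_{r'}\to\kk K_r$ for $r'\ge r$.

Order the secondary edges of each graph. Using the Koszul signs, we obtain an isomorphism of graded modules
$$\M_N\cong\bigoplus_{\Gamma,\beta}\Big(\bigotimes_{e\text{ secondary}}\kk K_{N(w(e))}\Big)\ot\Gamma\ot l_\beta .$$
The image of $\Gamma\ot l_\beta\in\LL$ is $(1\ot\dots\ot1)\ot\Gamma\ot l_\beta$. So $\LL\to\M_N$ is injective, and applying $\varepsilon$ on every edge splits it as a map of graded modules, compatibly in $N$. It follows that
$$0\longrightarrow\LL\longrightarrow\M\longrightarrow\lim_N(\M_N/\LL)\longrightarrow0$$
is exact. We show that the limit on the right is contractible.

Give the summand $(\Gamma,\beta)$ the \emph{order} $(r_\beta,w(\Gamma))$. Orders are compared lexicographically, so they are well-ordered. By the Leibniz rule, $\del(\gamma\ot l_\beta)$ has three kinds of terms:
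\begin{itemize}
\item those in which a mark is differentiated;
\item those in which a label $g$ is replaced by $\del g$;
\item those coming from the Hochschild part of the differential of $C^Y$.
\end{itemize}
The first kind gives the tensor product differential $\del_0$ on each summand. By Lemma~\ref{normal}, applied to the sample $Z_N$, the other two kinds lie in summands of smaller order. Thus $\del=\del_0+\delta$ on $\M_N$, where $\delta$ strictly lowers the order.

On each summand define
$$H=\sum_i(1\varepsilon)^{\ot(i-1)}\ot h\ot\id\ot\dots\ot\id .$$
This map vanishes on $\LL$, preserves the order, and commutes with the transition maps. On $\M_N/\LL$ we have $\del_0H+H\del_0=\id$, and hence
$$\del H+H\del=\id+\nu,\qquad\nu=\delta H+H\delta .$$
The map $\nu$ strictly lowers the order, and each element has finitely many components. So every element is annihilated by a power of $\nu$, and $\id+\nu$ is an automorphism of the complex $\M_N/\LL$. The maps $H(\id+\nu)^{-1}$ are contracting homotopies which commute with the transition maps. They therefore contract the limit.
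\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\e$ be a prop with $\Ai$--multiplication over $\kk$, let $p\colon\Q\to\e$ be a resolution, and let $X,Y\ne0$. The symmetric monoidal dg-functors $p_*$ and $\rho$ give quasi-isomorphisms
$$\Form_\e(X,Y)\stackrel{p_*}{\longleftarrow}\Form_\Q(X,Y)\stackrel{\rho}{\longrightarrow}\Nat_\Q(X,Y),$$
with $p_*$ surjective and $\rho$ injective.

For every extension $\te$ of $C\e$, there is an extension $\tQ$ of $C\Q$ with a monoidal dg-functor $\tQ\to\te$ which is a surjective quasi-isomorphism on morphisms between non-zero objects. The action of $\tQ$ on the Hochschild complexes of $\Q$--algebras restricts on $\e$--algebras to the action of $\te$. The map $\tQ(X,Y)\to\Nat_\Q(X,Y)$ is a quasi-isomorphism if and only if $\te(X,Y)\to\Form_\e(X,Y)$ is.
\end{thm}

\begin{proof}
As a graded module, $\Nat_\Q(X,Y)$ is a product over the summands $\alpha$ of $C^X$, just as in \eqref{form}. Restrict operations to the subcomplexes of $C^X$ and $\LL^X$ where $r_\alpha\le s$. This writes each of the three complexes as the limit of a tower of surjections indexed by $s$. The successive kernels are finite products of shifts of
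$$\LL^Y_\e(s),\qquad\LL^Y_\Q(s),\qquad\Nat_\Q(\oc{s}{0},Y)$$
respectively. Only $s\ge1$ occurs, as $X\ne0$.

The map $\LL^Y_\Q(s)\to\LL^Y_\e(s)$ is a surjective quasi-isomorphism, as one sees by filtering by $r_\beta$, since all the $r_\beta$ are positive. The map $\LL^Y_\Q(s)\to\Nat_\Q(\oc{s}{0},Y)$ is an injective quasi-isomorphism by Proposition~\ref{contract}. So the cones of $p_*$ and $\rho$ are limits of towers of surjections between acyclic complexes, and are acyclic. Surjectivity and injectivity can be checked on each factor of the product.

Now let $\tQ$ be the fiber product of $\te$ and $\Form_\Q$ over $\Form_\e$, formed on each morphism complex. It is a monoidal dg-category. On morphisms out of $\oc{r}{0}$ the map $\te\to\Form_\e$ is bijective, so $\tQ$ is an extension of $C\Q$. Between non-zero objects, $\tQ\to\te$ is a base change of $p_*$, hence a surjective quasi-isomorphism. The category $\tQ$ acts through $\Form_\Q$, and on $\e$--algebras $\Form_\Q$ acts through $\Form_\e$. The last statement follows from the first part of the theorem.
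\end{proof}

\section{Examples and applications}\label{examples}

We first apply the theorem to the two main examples of \cite{WW}. We then show that it can be restricted to a single homotopy type of algebras. Finally we show that its hypotheses cannot be dropped.

\subsection{Open field theories and Frobenius algebras}

Let $\kk=\Z$. Let $\OO$, $\OC$ and $\SD$ be the open cobordism category, the open-closed cobordism category and the category of Sullivan diagrams of \cite[Sec 2]{WW}. The $H_0(\OO)$--algebras are the symmetric Frobenius algebras. Wahl proved in \cite[Thms B and C]{Wah} that for all $X$ and $Y$,
\begin{equation}\label{wahl}
\begin{aligned}
H_*\Form_\OO(X,Y)&\cong H_*\OC(X,Y),\\
H_*\Form_{H_0(\OO)}(X,Y)&\cong H_*\SD(X,Y).
\end{aligned}
\end{equation}
Combining this with Theorem~\ref{main} gives:

\begin{cor}\label{moduli}
Let $\Q$ and $\Q'$ be resolutions of $\OO$ and of $H_0(\OO)$. For $X,Y\ne0$,
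$$H_*\Nat_\Q(X,Y)\cong H_*\OC(X,Y),\qquad H_*\Nat_{\Q'}(X,Y)\cong H_*\SD(X,Y).$$
\end{cor}

Cobordisms with empty source or target still appear here, after disjoint union with a strip.

\subsection{A single homotopy type}

A resolution always has contractible algebras, even when $\e$ has none. The theorem does not depend on admitting them.

\begin{prop}\label{onetype}
Let $A_0$ be a $\Q$--algebra. Let $\mathcal K$ be a full subcategory of $\Q$--algebras containing every algebra that admits a quasi-isomorphism to $A_0$. For $X,Y\ne0$, every operation $C^X\to C^Y$ natural on $\mathcal K$ extends uniquely to an element of $\Nat_\Q(X,Y)$.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{classification} uses naturality only for morphisms out of the algebras $F(P)$. So it holds on any full subcategory containing these algebras. Natural operations extend uniquely to retracts. It is therefore enough to show that each $F=F(P)$ is a retract of an object of $\mathcal K$.

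Write $(F\oplus A_0)^{\ot r}=F^{\ot r}\oplus A_0^{\ot r}\oplus M_r$. The complex $M_r$ is contractible because $F$ is. Maps preserving this decomposition are closed under composition, tensor products and permutations. We define the action of $g$ on $F\oplus A_0$ by induction, as $g_F\oplus g_{A_0}\oplus g_M$. The third block of the action of $\del g$ is a cycle in the acyclic complex $\Hom(M_{m_g},M_{n_g})$, and we choose $g_M$ to bound it. Then $F$ is a retract of the algebra $F\oplus A_0$, and the projection to $A_0$ is a quasi-isomorphism of algebras.
\end{proof}

\subsection{Limits of the theorem}

Call a map $\e'\to\e$ of props under $\Ai$ a \emph{model} of $\e$ if it is a quasi-isomorphism in all arities, including those with $m=0$ or $n=0$. The identity of $\e$ is a model. The filtration used in the proof of Theorem~\ref{main} shows that $H_*\Form_{\e'}\cong H_*\Form_\e$ for any model.

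\begin{prop}\label{failO}
Let $\kk=\Z$, let $\e$ be $\OO$ or $H_0(\OO)$, and let $X=\oc{0}{1}$. For no model $\e'$ of $\e$ is $H_0\Form_{\e'}(X,X)\to H_0\Nat_{\e'}(X,X)$ surjective.
\end{prop}

\begin{proof}
The source is countable by \eqref{wahl}. Choose a cycle $z\in\e'(0,0)$ representing the trace of the unit. It acts on each algebra $A$ by an integer $z_A$, and two algebras related by a morphism have the same $z_A$. So $\varphi(z_A)\cdot\id$ is a natural chain map for every function $\varphi\colon\Z\to\Z$. For the Frobenius algebra $A=\Z^n$, with the sum of the coordinates as trace, this map acts on $HH_0(A,A)=\Z^n$ by $\varphi(n)$. Hence the target is uncountable.
\end{proof}

The same failure occurs when there are no closed operations, as long as there are operations without outputs or without inputs.

\begin{prop}\label{failhalf}
Let $\kk=\QQ$. Let $\e$ be the prop of non-unital associative algebras equipped with either
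\begin{enumerate}
\item linear functionals $e_0,e_1,e_2,\dots$, or
\item an element $c\in A\ot A$.
\end{enumerate}
Put $X=\oc{2}{0}$ in the first case, $X=\oc{1}{0}$ in the second, and $Y=\oc{1}{0}$. For no model $\e'$ of $\e$ is $H_0\Form_{\e'}(X,Y)\to H_0\Nat_{\e'}(X,Y)$ surjective.
\end{prop}

\begin{proof}
The source is $\e(2,1)$ or $\e(1,1)$, which is countable. Represent the product, the $e_i$ and $c$ by cycles of $\e'$.

In the first case, each linear functional $\Lambda$ on $\QQ^\N$ gives a natural chain map $a\ot b\mapsto\Lambda((e_i(a))_{i})\,b$. There are uncountably many $\Lambda$. The algebra $\QQ^\N$, with zero product and the coordinate functionals, distinguishes the resulting maps on homology.

In the second case, let $\sigma_s\in\QQ[\Sigma_{s^2}]$ be the central idempotent of the square partition of side $s$. It acts non-trivially on $V^{\ot s^2}$ if $V$ is concentrated in degree $0$ and $\dim V\ge s$. It acts by zero if $V$ is any graded vector space of total dimension less than $s$, by the hook theorem of \cite{BR}.

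Define $\theta_s(a)$ by applying $\sigma_s$ to the first factors of the copies of $c$ in $c^{\ot s^2}$, and then multiplying $a$ and all $2s^2$ factors together in a fixed order and bracketing. In any algebra, $c\in V\ot A$ for a finite-dimensional graded subspace $V$, so almost all the $\theta_s$ vanish. Thus $\sum_sq_s\theta_s$ is a natural chain map for every sequence of rational numbers $q_s$.

Now take the free algebra on generators $a,x_1,y_1,\dots,x_n,y_n$ of degree $0$, with $c=\sum x_i\ot y_i$. The elements $\theta_s(a)$ with $s\le n$ are non-zero and have different word lengths. So distinct sequences give distinct homology classes, and the target is uncountable.
\end{proof}

We do not know whether operations without outputs can be kept when the ground ring is $\Z$.

The last example shows that the comparison can also fail to be injective for strict algebras, and that the theorem cannot be moved from chains to homology.

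\begin{prop}\label{failH}
Let $\kk=\QQ$, and let $\e=\Ai\ot_\QQ\QQ(\sqrt{-1})$, regarded as a prop over $\QQ$. Then $H_0\Form_\e(\oc{1}{0},\oc{1}{0})\ne0$. However, there are no $\e$--algebras, and every homotopy $\e$--algebra is acyclic.
\end{prop}

\begin{proof}
The group in question is $\e(1,1)=\QQ(\sqrt{-1})$. An algebra over $\e$ or over $H_*(\e)$ would give a ring map from $\e(0,0)=\QQ(\sqrt{-1})$ to $\QQ$, so there are none. The last statement then follows from Lemma~\ref{spectator}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem{BZ} A.~Bianchi and A.~Y.~Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

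\bibitem{Cos} K.~Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. 210 (2007), 165--214.

\bibitem{Fre} B.~Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010), 79--160.

\bibitem{HHP} M.~Hasegawa, M.~Hofmann and G.~Plotkin, \emph{Finite dimensional vector spaces are complete for traced symmetric monoidal categories}, Lecture Notes in Comput. Sci. 4800, Springer, 2008, 367--385.

\bibitem{Kla} A.~Klamt, \emph{The complex of formal operations on the Hochschild chains of commutative algebras}, arXiv:1309.7882.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$--algebras, $A_\infty$--categories and non-commutative geometry}, Lecture Notes in Phys. 757, Springer, 2009, 153--219.

\bibitem{Par} B.~Pareigis, \emph{A non-commutative non-cocommutative Hopf algebra in ``nature''}, J. Algebra 70 (1981), 356--374.

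\bibitem{Ram} M.~Ramzi, \emph{On endomorphisms of topological Hochschild homology}, arXiv:2503.04438.

\bibitem{Sel} P.~Selinger, \emph{Finite dimensional Hilbert spaces are complete for dagger compact closed categories}, Log. Methods Comput. Sci. 8 (2012), no.~3:06.

\bibitem{TZ} T.~Tradler and M.~Zeinalian, \emph{On the cyclic Deligne conjecture}, J. Pure Appl. Algebra 204 (2006), 280--299.

\bibitem{Wah} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. 720 (2016), 81--127.

\bibitem{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. 288 (2016), 240--307.

\end{thebibliography}

\end{document}
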